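\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The cabling conjecture for thin knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cabling conjecture predicts that a nontrivial knot in $S^3$ with a reducible Dehn surgery is a cable knot. DeYeso proved it for knots with thin knot Floer homology, apart from hyperbolic knots that might share the knot Floer homology of a torus knot $T_{2g+1,2}$. We remove this exception. Hence the conjecture holds for all thin knots, and in particular for all quasi-alternating knots. We also prove it for every L-space knot whose genus $g$ is at most $10$ or has $2g-1$ equal to a prime power.
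\end{abstract}

\section{Introduction}

Let $S^3_r(K)$ denote the result of $r$--surgery on a nontrivial knot $K\subset S^3$. If $K$ is a cable knot, then surgery along the slope of the cabling annulus is reducible. (We count torus knots as cables of the unknot.) The {\it cabling conjecture} of Gonz\'alez-Acu\~na and Short \cite{GS} says that there are no other reducible surgeries. It holds for torus knots \cite{Moser} and satellite knots \cite{Sch}, so what remains is to show that hyperbolic knots have no reducible surgery. This is known for alternating knots \cite{MT} and for knots with a symmetry \cite{EM,HS}, among others.

Floer homology has been applied to the problem with some success. Greene \cite{Greene} proved the conjecture when the surgery is a connected sum of lens spaces. Recall that $K$ is an {\it L-space knot} if some positive surgery $Y$ on $K$ satisfies $\mathrm{rank}\,\widehat{HF}(Y)=|H_1(Y)|$. Hom, Lidman and Zufelt \cite{HLZ} showed that the only slope which could be reducing for a hyperbolic L-space knot of genus $g$ is $2g-1$.

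A knot is {\it thin} if the difference of the Maslov and Alexander gradings is constant on $\widehat{HFK}(K;\mathbb Z/2)$. DeYeso \cite{DeY} proved the conjecture for thin knots, with the possible exception of hyperbolic thin L-space knots and their mirrors. Such a knot would have the knot Floer homology of $T_{2g+1,2}$. None is expected to exist, but as far as we know this has been proved only for $g\le2$ \cite{Gh,FRW}. Our main result settles the exceptional case in every genus.

\begin{thm}\label{thm:thin}
The cabling conjecture holds for all thin knots.
\end{thm}

Quasi-alternating knots are thin \cite{MO}, so we obtain an extension of the theorem of Menasco and Thistlethwaite \cite{MT}.

\begin{cor}
No hyperbolic quasi-alternating knot has a reducible surgery.
\end{cor}

Theorem~\ref{thm:thin} will be deduced from a restriction that applies to all L-space knots. We write $\Delta_K(t)$ for the symmetrized Alexander polynomial of $K$.

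\begin{thm}\label{thm:L}
Suppose that a hyperbolic L-space knot $K$ of genus $g$ has a reducible surgery. Then $2g-1=ab$ for coprime integers $a,b$ such that $3\le a<b$, $(a,b)\ne(3,5)$, and $\Delta_{T_{a,b}}$ divides $\Delta_K$.
\end{thm}

\begin{cor}\label{cor:L}
An L-space knot $K$ of genus $g$ satisfies the cabling conjecture if $g\le10$, or if $2g-1$ is a prime power, or if $\Delta_K(e^{2\pi i/(2g-1)})\ne0$.
\end{cor}

\begin{proof}
A counterexample is hyperbolic, so Theorem~\ref{thm:L} applies to it. Then $2g-1=ab$ is not a prime power, and $e^{2\pi i/ab}$ is a root of $\Delta_{T_{a,b}}$, hence of $\Delta_K$. The least odd number with two distinct prime factors, other than $15$, is $21$. Thus $g\ge11$.
\end{proof}

We do not prove the conjecture for all L-space knots. The first genus that Corollary~\ref{cor:L} leaves open is $g=11$.

Our situation resembles that of Ni and Zhang \cite{NZ}, who faced a hypothetical hyperbolic knot with the knot Floer homology of $T_{5,2}$. They did not show that the knot cannot exist. They carried its structure over to the surgered manifold, passed to a quotient by an involution, and computed an invariant there in two ways. We treat the hypothetical knots of \cite{DeY} using the universal abelian cover of the surgered manifold. Our invariant is the rank of the fundamental group of this cover. The fibration of the knot bounds it from above, and a reducing sphere bounds it from below.

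\section{Proofs of Theorems \ref{thm:thin} and \ref{thm:L}}

We begin with the two results on reducing slopes that were mentioned above.

\begin{thm}[\cite{HLZ}]\label{thm:HLZ}
If $K$ is a hyperbolic L-space knot and $S^3_r(K)$ is reducible, then $r=2g(K)-1$.
\end{thm}

\begin{thm}[\cite{DeY}]\label{thm:DeY}
If a hyperbolic thin knot has a reducible surgery, then it or its mirror image is an L-space knot.
\end{thm}

We also need the following facts about a nontrivial knot $K$.

\medskip
{\bf Fact (i)} If $S^3_r(K)$ is reducible, then $r$ is an integer and $S^3_r(K)=L\#R$, where $L$ is a lens space with nontrivial finite fundamental group and $R\ne S^3$ \cite{Gabai,GL1,GL2}.

{\bf Fact (ii)} If $S^3_r(K)$ is a connected sum of two nontrivial lens spaces, then $K$ is a cable knot \cite{Greene}.

{\bf Fact (iii)} Let $K$ be an L-space knot of genus $g$, and write $\Delta_K=\sum c_it^i$. Then $K$ is fibered \cite{Gh,Ni}. The nonzero $c_i$ are $\pm1$ and alternate in sign, starting with $c_g=1$ \cite{OSLens}, and $c_{g-1}=-1$ \cite{HW}. If $K$ is also thin, the grading formula of \cite[Theorem~1.2]{OSLens} gives $\Delta_K=\Delta_{T_{2g+1,2}}$.
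\medskip

For a group $G$, let $G'$ be its commutator subgroup and $\rk G$ its least number of generators. If $r>0$ is an integer and $S^3_r(K)=Y_1\#Y_2$, then the orders of $H_1(Y_1)$ and $H_1(Y_2)$ are coprime with product $r$, because $H_1(S^3_r(K))\cong\mathbb Z/r$.

\begin{prop}\label{prop:rank}
Let $K$ be a fibered knot of genus $g$, and suppose that $S^3_r(K)=Y_1\#Y_2$ for an integer $r>0$. Put $G_i=\pi_1(Y_i)$, $a=|H_1(Y_1)|$ and $b=|H_1(Y_2)|$. Then
\begin{equation}\label{eq:rank}
2g\ \ge\ (a-1)(b-1)+b\rk G_1'+a\rk G_2'.
\end{equation}
\end{prop}

\begin{proof}
Let $\pi$ be the group of $K$, and let $G=G_1*G_2$ be the fundamental group of $S^3_r(K)$. The surjection $\pi\to G$ maps $\pi'$ onto $G'$. Since $K$ is fibered, $\pi'$ is the fundamental group of the fiber, which is free of rank $2g$. Hence $\rk G'\le2g$.

The group $G'$ is the fundamental group of the universal abelian cover of $Y_1\#Y_2$, which has degree $ab$. Cut this cover along the $ab$ lifts of the connected sum sphere. We get $b$ punctured copies of the universal abelian cover of $Y_1$, and $a$ punctured copies of that of $Y_2$. The dual graph is connected and has $a+b$ vertices and $ab$ edges, so its first Betti number is $(a-1)(b-1)$. Therefore $G'$ is the free product of $b$ copies of $G_1'$, $a$ copies of $G_2'$, and a free group of rank $(a-1)(b-1)$. By Grushko's theorem, $\rk G'$ is the right-hand side of (\ref{eq:rank}).
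\end{proof}

\begin{rem}
The inequality is sharp. Equality holds for the reducible surgery on $T_{a,b}$. It also holds for the cable of $T_{3,2}$ with winding number $p$ and cabling slope $p$. That knot has genus $p$, and its $p$--surgery is the connected sum of a lens space of order $p$ and the homology sphere $S^3_{1/p}(T_{3,2})$, whose group has rank $2$.
\end{rem}

The next observation is standard, and we include the proof for completeness.

\begin{prop}\label{prop:roots}
Suppose that $S^3_r(K)=Y_1\#Y_2$ for an integer $r>0$, and that $a=|H_1(Y_1)|$ and $b=|H_1(Y_2)|$ both exceed $1$. Then $\Delta_{T_{a,b}}$ divides $\Delta_K$.
\end{prop}

\begin{proof}
The roots of $\Delta_{T_{a,b}}$ are simple. They are the numbers $\zeta$ with $\zeta^{ab}=1$, $\zeta^a\ne1$ and $\zeta^b\ne1$. Fix such a $\zeta$, and define $\pi$ and $G=G_1*G_2$ as above. The character of $\pi$ that sends a meridian to $\zeta$ descends to $G$, and it is nontrivial on both $G_1$ and $G_2$. Let $\mathbb C_\zeta$ be the corresponding module. Then $H^0(G_i;\mathbb C_\zeta)=0$ for $i=1,2$, so the Mayer--Vietoris sequence of the free product gives an injection $\mathbb C\to H^1(G;\mathbb C_\zeta)$.

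As $\pi\to G$ is onto, $H^1(G;\mathbb C_\zeta)$ injects into $H^1(\pi;\mathbb C_\zeta)$, which is therefore nonzero. For $\zeta\ne1$ this is equivalent to $\Delta_K(\zeta)=0$.
\end{proof}

\begin{prop}\label{prop:ab}
Let $K$ be a hyperbolic L-space knot of genus $g$ with a reducible surgery $L\#R$ as in Fact (i). Put $a=|H_1(L)|$ and $b=|H_1(R)|$. Then $ab=2g-1$ and $3\le a<b$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:HLZ} gives $ab=2g-1$. So $a$ and $b$ are odd, and $a\ge3$.

Let $H=\pi_1(R)$. We claim that $\rk H'\ge2$. If not, then $H'$ is trivial, infinite cyclic, or finite cyclic and nontrivial. Note that $H/H'$ is cyclic of odd order $b$.

If $H'$ is trivial, then $H$ is finite cyclic. By Perelman's geometrization theorem $R$ is then $S^3$ or a lens space, contrary to Facts (i) and (ii).

If $H'\cong\mathbb Z$, then $H/H'$ acts trivially on $H'$, because $b$ is odd. So $H$ is a central extension of a cyclic group. This makes $H$ abelian, which contradicts $H'\ne1$.

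In the remaining case $H$ is finite and not cyclic, so by geometrization $R$ is a spherical space form of dihedral, tetrahedral, octahedral or icosahedral type \cite{Milnor}. In the dihedral and octahedral types $H/H'$ has even order. In the other two types $H'$ is the quaternion group of order $8$ or the binary icosahedral group, and neither is cyclic. This proves the claim.

By Fact (iii) $K$ is fibered, so Proposition~\ref{prop:rank} gives
\[
ab+1=2g\ \ge\ (a-1)(b-1)+2a=ab+1+a-b.
\]
Thus $b\ge a$. Since $a$ and $b$ are coprime and $a>1$, we have $b>a$.
\end{proof}

\begin{prop}\label{prop:thin}
A hyperbolic thin knot has no reducible surgery.
\end{prop}

\begin{proof}
Suppose that $K$ is a counterexample, of genus $g$. Thinness is preserved by mirroring, so by Theorem~\ref{thm:DeY} we may assume that $K$ is an L-space knot. By Propositions~\ref{prop:ab} and \ref{prop:roots}, $\Delta_K$ vanishes at $e^{2\pi i/(2g-1)}$, which is a root of unity of odd order. On the other hand, Fact (iii) gives
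\[
\Delta_K(t)=t^{-g}\,\frac{t^{2g+1}+1}{t+1}.
\]
Every root of this polynomial satisfies $t^{2g+1}=-1$, so it has even order. This is a contradiction.
\end{proof}

It remains to exclude $(a,b)=(3,5)$. We use two invariants that are additive under connected sum. Correction terms will determine $\Delta_K$; their additivity was already exploited in \cite{HLZ}. Casson--Gordon signatures will then give a contradiction.

\begin{prop}\label{prop:15}
Let $K$ be an L-space knot of genus $8$. Then $S^3_{15}(K)$ is not of the form $Y_1\#Y_2$ with $|H_1(Y_1)|=3$ and $|H_1(Y_2)|=5$.
\end{prop}

\begin{proof}
Suppose that it is. Write $\Delta_K=\sum c_it^i$ and put
\[
e_n=c_8+c_7+\dots+c_{8-n}.
\]
By Fact (iii), each $e_n$ is $0$ or $1$, with $e_0=1$ and $e_1=0$.

There is an affine identification of $\mathrm{Spin}^c(S^3_{15}(K))$ with $\mathbb Z/15$ under which the correction terms are
\[
d(s)=\frac{(15-2|s|)^2-15}{60}-2\sum_{j\ge1}j\,c_{|s|+j},\qquad |s|\le7;
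\]
see \cite[Theorem~1.2]{OSRat}. For $n\in\mathbb Z/15$ define
\[
v(n)=\tfrac{15}2\bigl(d(8-n)-d(7-n)\bigr).
\]
Since $d(-s)=d(s)$, we have $v(-n)=-v(n)$ and $v(0)=0$. The formula for $d$ gives
\begin{equation}\label{eq:v}
v(n)=15e_n-n\in\{-n,\,15-n\},\qquad 1\le n\le7.
\end{equation}
Correction terms add under connected sum \cite{OSAbs}. So $d$, and hence $v$, is the sum of a function on $\mathbb Z/3$ and a function on $\mathbb Z/5$. Because $v(0)=0$, it follows that $v(n+n')=v(n)+v(n')$ whenever $5\mid n$ and $3\mid n'$. In particular,
\begin{align*}
v(1)&=-v(5)+v(6), & v(4)&=-v(5)-v(6),\\
v(2)&=v(5)-v(3), & v(7)&=-v(5)-v(3).
\end{align*}

As $v(1)=-1$, the pair $(v(5),v(6))$ is $(-5,-6)$ or $(10,9)$. The second choice gives $v(4)=-19$, which violates (\ref{eq:v}). So the first holds, and $v(4)=11$. Similarly $v(3)=12$ would give $v(2)=-17$. Hence $v(3)=-3$, $v(2)=-2$ and $v(7)=8$. Thus, for $0\le n\le 7$, we have $e_n=1$ exactly when $n=0,4,7$. This determines $c_1,\dots,c_8$, and $\Delta_K(1)=1$ determines $c_0$:
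\begin{align*}
\Delta_K(t)&=t^8-t^7+t^4-t^3+t-1+t^{-1}-t^{-3}+t^{-4}-t^{-7}+t^{-8}\\
&=\Delta_{T_{5,3}}(t)\,\bigl(t^4-t+1-t^{-1}+t^{-4}\bigr).
\end{align*}

We now locate the roots $e^{i\theta}$ of $\Delta_K$ with $0<\theta\le180^\circ$. The first factor vanishes at $24^\circ$, $48^\circ$, $96^\circ$ and $168^\circ$. With $x=2\cos\theta$, the second factor is
\[
p(x)=x^4-4x^2-x+3=(x^2-2)^2-(x+1).
\]
The last expression shows that $p(x)>0$ for $x\le0$. By Descartes' rule, $p$ has at most two positive roots. It is positive at $\theta=0$ and $72^\circ$, and negative at $24^\circ$ and $48^\circ$. Consequently $\Delta_K$ has exactly six roots in this range, all simple, at angles
\begin{equation}\label{eq:angles}
\theta_1<24^\circ<48^\circ<\theta_2<96^\circ<168^\circ,\qquad\text{where }\theta_2<72^\circ.
\end{equation}

For a knot $J$, let $\sigma_J(\omega)$ be the signature of $(1-\omega)V+(1-\bar\omega)V^T$, where $V$ is a Seifert matrix. On the unit circle this function vanishes near $\omega=1$ and is locally constant away from the roots of $\Delta_J$. At a simple root it jumps by $\pm2$, and its value there is the average of the one-sided limits.

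Let $\zeta=e^{2\pi i/15}$, and let $\chi_k$ be the character of $H_1(S^3_{15}(J))$ that sends a meridian to $\zeta^k$. For $0<k<15$, the Casson--Gordon signature of $\chi_k$ is
\[
\sigma(S^3_{15}(J),\chi_k)=\sigma_J(\zeta^k)-1+\frac{2k(15-k)}{15}.
\]
This invariant is additive under connected sum and vanishes for the trivial character \cite{CG,Gilmer}.

Both $S^3_{15}(K)$ and $S^3_{15}(T_{5,3})$ are connected sums of manifolds with first homology of orders $3$ and $5$. Hence the function
\[
f(k)=\sigma_K(\zeta^k)-\sigma_{T_{5,3}}(\zeta^k)
\]
satisfies $f(k+k')=f(k)+f(k')$ whenever $5\mid k$ and $3\mid k'$. It also satisfies $f(-k)=f(k)$. The knot $T_{5,3}$ has signature $-8$, so its signature function drops by $2$ at each of its four roots with $0<\theta<180^\circ$. Writing $u=f(5)$, $y=f(6)$ and $z=f(3)$, we obtain
\[
\begin{array}{c|cccccc}
\theta&24^\circ&48^\circ&72^\circ&96^\circ&120^\circ&144^\circ\\ \hline
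\sigma_K(e^{i\theta})&-1+u+y&-3+u+z&-4+z&-5+u+y&-6+u&-6+y
\end{array}
\]

Compare this table with (\ref{eq:angles}). There is no root between $96^\circ$ and $168^\circ$. So $u=y$, and the entries at $96^\circ$ and $120^\circ$ differ by $1$, which gives $u\in\{0,-2\}$. Only one root precedes $24^\circ$, so the entry at $24^\circ$ has absolute value at most $3$. This forces $u=y=0$.

The signature is now $-5$ at $96^\circ$ and $-6$ just after it. So it equals $-4$ on $(\theta_2,96^\circ)$, and $z=0$. The entries at $24^\circ$ and $48^\circ$ are then $-1$ and $-3$. Therefore the signature is $-2$ on $(24^\circ,48^\circ)$ and $0$ on $(\theta_1,24^\circ)$. But it is also $0$ on $(0,\theta_1)$, and it must jump at the simple root $\theta_1$. This contradiction completes the proof.
\end{proof}

Theorem~\ref{thm:thin} follows from Proposition~\ref{prop:thin} and the known cases of torus knots and satellite knots. Theorem~\ref{thm:L} follows from Propositions~\ref{prop:roots}, \ref{prop:ab} and \ref{prop:15}.

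\end{document}
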